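\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conj}{\operatorname{conj}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Cuspidal curves not isotopic to their conjugates]
{Plane Cuspidal Curves Not Isotopic to Their Conjugates: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kharlamov and Kulikov that infinitely
many irreducible plane cuspidal curves differ from their complex conjugates
both in isotopy class and in braid factorization type. Our curves are branch
curves of generic projections of an elliptic surface, and the obstruction is a
$2\times2$ determinant computed modulo~$3$. Neither uniformization nor Mostow
rigidity is used, and the required case of Chisini's conjecture is proved in
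the text.
\end{abstract}

\maketitle

Suppose that a diffeomorphism of $\CP^2$ carries one algebraic curve onto
another. Must the two curves be isotopic (``Dif=Iso''), or even joined by an
equisingular deformation (``Dif=Def'')? Kharlamov and Kulikov \cite{KK1} found
counterexamples to both statements among irreducible \emph{cuspidal} curves,
that is, curves whose singular points are ordinary nodes and cusps. This note
contains a simpler proof of their result. We call $C_1$ and $C_2$
\emph{isotopic} if $F(C_1)=C_2$ for a homeomorphism $F$ of $\CP^2$ isotopic to
the identity.

For an irreducible cuspidal curve $C$ of degree $d$, put
$\pi(C)=\pi_1(\CP^2\setminus C)$. The \emph{local group} of a point $q\in C$ is
the image of $\pi_1(U\setminus C)$ in $\pi(C)$, where $U$ is a small ball about
$q$. It is defined up to conjugation, and at a smooth point it is generated by
a meridian.

Fix a generic line $\ell$ in a generic pencil. Moving $\ell$ around the
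critical lines of the pencil gives the \emph{braid monodromy factorization} of
the full twist on $d$ strings,
\[
\Delta_d^2=\prod_i\tau_i^{s_i}.
\]
Here $s_i=1,2,3$ for a tangency, a node and a cusp respectively, and $\tau_i$
is the half-twist along an arc in $\ell$ joining two points of $\ell\cap C$.
Each factor determines its arc up to isotopy. The Hurwitz moves
$g\cdot g'\leftrightarrow(gg'g^{-1})\cdot g$ are realized by changing the paths
in the pencil. Simultaneous conjugations of the factors are realized by
changing the orientation-preserving identification of $(\ell,\ell\cap C)$ with
a standard model. The class of the factorization under these operations depends
only on $C$ and is called its \emph{braid factorization type} (see
\cite{M,KT}).

Let $a_i,b_i$ be the meridians about the ends of the $i$th arc, joined along
that arc. The Zariski--van Kampen theorem (\cite{vK}, see also \cite{M}) says
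that $\pi(C)$ is the quotient of $\pi_1(\ell\setminus C)$ by the relations
$a_i=b_i$, $a_ib_i=b_ia_i$ or $a_ib_ia_i=b_ia_ib_i$, according as $s_i=1,2$ or
$3$. In the last two cases $a_i$ and $b_i$ generate the local group of the
singular point. Consequently:
\begin{itemize}
\item[$(*)$] If $C_1$ and $C_2$ have the same braid factorization type and
$\ell_1,\ell_2$ are generic lines, then some orientation-preserving
homeomorphism $(\ell_1,\ell_1\cap C_1)\to(\ell_2,\ell_2\cap C_2)$ induces an
isomorphism $\pi(C_1)\to\pi(C_2)$ which matches the meridians and the local
groups of the singular points.
\end{itemize}
Kulikov and Teicher proved the deeper fact that cuspidal curves of the same
braid factorization type are isotopic \cite[Theorem 7.1]{KT}. We need it only
for Theorem 2.

The following are the two theorems of \cite{KK1}. The first is the main one.

\begin{theorem}
There exist irreducible cuspidal curves $C_{m,1},C_{m,2}\subset\CP^2$,
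$m\ge5$, of degree tending to infinity with $m$, with the following properties.
For each $m$ a diffeomorphism of $\CP^2$, namely complex conjugation, takes
$C_{m,1}$ to $C_{m,2}$. The two curves are not isotopic, and their braid
factorization types differ.
\end{theorem}

\begin{theorem}
Let $X$ be a smooth projective surface whose canonical class $K$ is ample, and
let $\overline X$ be the conjugate surface. Assume that no homeomorphism of $X$
sends $[K]\in H^2(X;\Q)$ to $-[K]$. Then $X$ and $\overline X$ lie in different
connected components of the moduli space, and for every $m\ge5$ the branch
curves of their generic $m$-canonical projections have different braid
factorization types.
\end{theorem}

In \cite{KK1}, and again in \cite{KK3}, Theorem 1 is obtained from a ball
quotient satisfying the hypothesis of Theorem 2. Checking this hypothesis takes
Yau's uniformization theorem, Mostow rigidity, and the proof in \cite{KK2} that
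the surface has no anti-holomorphic automorphism. (See \cite{RS} for a recent
account of such examples.) We keep from \cite{KK1} the plan of lifting an
equivalence of branch curves to the coverings, but we do not ask for a surface
of general type. Those three results are then replaced by Lemma 2 below, which
only compares the genera of four curves. Since that lemma concerns the
fundamental group, $(*)$ can take the place of the Kulikov--Teicher theorem.

The lifting rests on Lemma 1, a weak form of Kulikov's theorem on Chisini's
conjecture \cite{K}. The method of its proof, the Hodge index theorem on a
fibre product, is his; the argument is shorter here because we compare only
coverings of the same large degree. As for the surface, elliptic surfaces not
deformation equivalent to their conjugates go back to Friedman and Morgan
\cite[p.~208]{FM}, and Catanese \cite{C} found such surfaces of general type
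among free quotients of products of curves. The device of telling apart the
cyclic subcoverings of an abelian covering is also used in \cite{KK2,KK3}.

\medskip
\noindent\emph{Proof of Theorems 1 and 2.}
Let $C$ be an irreducible cuspidal curve of degree $d$. Call an epimorphism
$\varphi:\pi(C)\to S_N$ \emph{generic} if it sends meridians to transpositions
and the local groups of singular points to non-cyclic groups. Thus $a_i,b_i$ go
to disjoint transpositions at a node, and to transpositions with exactly one
common letter at a cusp.

By the Grauert--Remmert theorem \cite{GR}, a finite unramified covering of
$\CP^2\setminus C$ extends to a finite covering of $\CP^2$ by a normal
projective surface, and the extension is unique, also locally. If $\varphi$ is
generic, we call the resulting map $f:X\to\CP^2$ a \emph{generic covering}. By
local uniqueness, over a small ball about a point of $C$ its ramified
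components are
\[
\begin{array}{ll}
u^2=x & \text{if } C=\{x=0\},\\
u^2=x\ \text{ and }\ u^2=y\qquad & \text{if } C=\{xy=0\},\\
u^3-3xu+2y=0 & \text{if } C=\{y^2=x^3\}.
\end{array}
\]
The ramification curve $R$ is $\{u=0\}$ in the first two cases and $\{x=u^2\}$
in the third. Hence $X$ and $R$ are smooth, and $R\to C$ is the normalization.
If $L$ is the pull-back of the class of a line and $K$ is the canonical class
of $X$, then
\begin{equation}\label{num}
L^2=N,\qquad L\cdot R=d,\qquad R=K+3L.
\end{equation}

\begin{lemma}
If $N^2>4d$, any two generic epimorphisms $\varphi,\varphi':\pi(C)\to S_N$ are
conjugate.
\end{lemma}

\begin{proof}
Suppose that they are not. Let $f:X\to\CP^2$ and $f':X'\to\CP^2$ be their
coverings, with ramification curves $R$ and $R'$. Let $Z$ be the normalization
of $X\times_{\CP^2}X'$, with projections $p$ and $p'$.

The surface $Z$ is irreducible. Otherwise the action $(\varphi,\varphi')$
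preserves a proper non-empty subset $\Omega\subset\{1,\dots,N\}^2$. As
$\varphi$ is onto, the $N$ rows $\{j:(i,j)\in\Omega\}$ have a common size $k$,
with $0<k<N$. As $\varphi'$ is onto, every $k$-element set is a row. So
$\binom Nk\le N$, and $k=1$ or $N-1$. Then $\Omega$ or its complement is the
graph of a permutation conjugating $\varphi$ to $\varphi'$, contrary to our
assumption.

Let $D$ be the reduced one-dimensional part of $p^{-1}(R)\cap p'^{-1}(R')$.
Outside this intersection one of $f,f'$ is a local isomorphism, so $Z$ is
smooth there. At the remaining points the fibre product has one of three forms.
\begin{enumerate}
\item[(a)] $u^2=x$, $v^2=y$. This is smooth, with coordinates $u,v$. The curves
$p^*R=\{u=0\}$ and $p'^*R'=\{v=0\}$ have no common branch, so $D$ is absent.
\item[(b)] $u^2=x=v^2$. Normalization separates the two sheets $v=\pm u$. On
each of them $p$ and $p'$ are local isomorphisms, and $p^*R=D$.
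\item[(c)] $u^3-3xu=-2y=v^3-3xv$. Again there are two sheets. The sheet $v=u$
is as in (b). The other one, $3x=u^2+uv+v^2$, is smooth with coordinates $u,v$.
On it $p^*R$ and $p'^*R'$ are the divisors of
\[
3(x-u^2)=(v-u)(v+2u)\quad\text{and}\quad 3(x-v^2)=(u-v)(u+2v).
\]
So $D=\{v=u\}$ meets $p^*R-D=\{v=-2u\}$ once, transversally.
\end{enumerate}
Thus $Z$ is smooth, $p_*D=2R$ by (b), and $D\cdot(p^*R-D)$ is the number $c$ of
cusps of $C$. The projection formula gives $D^2=2R^2-c$.

By adjunction and \eqref{num}, $\deg K_R=2R^2-3d$. Projecting $C$ from a point
outside it, we get a map $R\to\CP^1$ of degree $d$ which is ramified at the
preimage of every cusp. By the Riemann--Hurwitz formula,
$c\le\deg K_R+2d=2R^2-d$. Therefore $D^2\ge d$. The Hodge index theorem on $Z$
now yields
\[
N^2d\le(p^*L)^2\,D^2\le(p^*L\cdot D)^2=4d^2,
\]
which contradicts $N^2>4d$.
\end{proof}

Let $f_j:X_j\to\CP^2$, $j=1,2$, be generic coverings of degree $N$, with
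epimorphisms $\varphi_j$ and branch curves $C_j$ of degree $d<N^2/4$. A
homeomorphism $F$ of $\CP^2$ with $F(C_1)=C_2$ matches the local groups. It
also matches the singular points, since these are the points where
$\pi_1(U\setminus C_j)$ is not cyclic. So $\varphi_2\circ F_*$ is generic, and
by Lemma 1 it is conjugate to $\varphi_1$. Hence $F$ lifts to the unramified
parts of the coverings. The lift extends to a homeomorphism $h:X_1\to X_2$,
because the points of $X_j$ over $q$ correspond to the components of
$f_j^{-1}(U\setminus C_j)$ as $U$ shrinks to $q$. If $F$ is isotopic to the
identity, it fixes the class of a line. Therefore
\begin{equation}\label{lift}
C_1,\,C_2\text{ isotopic}\ \Longrightarrow\
h^*[L_2]=[L_1]\text{ for some homeomorphism }h:X_1\to X_2 .
\end{equation}

Generic coverings are supplied by the classical theorem on generic projections
(see \cite[Theorem 1.1 and \S3]{CF}). It states that the branch curve of a
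generic linear projection of a smooth irreducible surface $X\subset\CP^r$ onto
$\CP^2$ is irreducible and cuspidal, and that the ramification consists of one
point of local degree $2$ over a smooth point, two such points over a node, and
one point of local degree $3$ over a cusp. The monodromy group is then
transitive and generated by transpositions, so it is $S_N$. The local degrees
are the sizes of the orbits of the local groups, so the monodromy is generic in
our sense.

Suppose that $X$ is embedded by $L=mA$, where $m\ge5$ and $A$ is an ample
divisor with $K\cdot A\le A^2$. By \eqref{num},
\begin{equation}\label{deg}
N=m^2A^2\ge25,\qquad d=3N+mK\cdot A\le4N,\qquad\text{and so}\quad N^2>4d.
\end{equation}

In the situation of Theorem 2 we may take $A=K$, since $mK$ is very ample for
$m\ge5$ by Bombieri's theorem \cite{B}. The canonical class of $\overline X$ is
$-[K]$. If the two branch curves had the same braid factorization type, they
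would be isotopic by \cite{KT}, and \eqref{lift} would give a homeomorphism of
$X$ reversing $[K]$. If $X$ and $\overline X$ lay in one component of the
moduli space, a chain of deformations joining them would give such a
homeomorphism as well. Theorem 2 follows.

\medskip

We turn to the surface needed for Theorem 1. Take polynomials
$P_1,P_2,P_3\in\C[t]$ of degrees $3,6,9$ whose $18$ roots are distinct. Let $Y$
be the smooth projective curve with function field
\[
\C\bigl(t,\sqrt[3]{P_1P_3},\sqrt[3]{P_2P_3}\bigr).
\]
It is a Galois covering of $\CP^1$ with group $G\cong(\Z/3)^2$. The quotients
$Y/H$ by the four subgroups $H\subset G$ of order $3$ are the cyclic coverings
\[
w^3=P_1P_2^2,\qquad w^3=P_1P_3,\qquad w^3=P_2P_3,\qquad w^3=P_1P_2P_3^2.
\]
They have $9,12,15,18$ branch points, so their genera are $7,10,13,16$. All
that matters is that these four numbers are different.

Let $\Gamma\subset\C$ be a lattice and $E=\C/3\Gamma$. Identify $G$ with the
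group $\Gamma/3\Gamma$ of translations of $E$, and put
\[
X=(Y\times E)/G.
\]
The diagonal action is free, so $X$ is a smooth projective surface. The
projection $\alpha:X\to E/G=\C/\Gamma$ is a fibre bundle with fibre $Y$.

\begin{lemma}
We have $H^1(X;\Z)=\alpha^*H^1(\C/\Gamma;\Z)\cong\Z^2$, and every automorphism
of $\pi_1(X)$ acts on this group with determinant $+1$.
\end{lemma}

\begin{proof}
Translations act trivially on $H^1(E;\Q)$, so for every subgroup $H\subset G$
\[
b_1\bigl((Y\times E)/H\bigr)=2+2\operatorname{genus}(Y/H).
\]
In particular $b_1(X)=2$. Since $Y$ is connected, $\alpha_*:\pi_1(X)\to\Gamma$
is onto, and so it identifies $\Gamma$ with $H_1(X;\Z)/\text{torsion}$. This
proves the first claim.

An automorphism of $\pi_1(X)$ therefore induces some $M\in GL(\Gamma)$, and it
permutes the preimages in $\pi_1(X)$ of the four lines
$H\subset\Gamma/3\Gamma$. These preimages are the fundamental groups of the
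triple coverings $(Y\times E)/H$ of $X$. Their first Betti numbers are
different, so each of them is preserved. Thus $M$ modulo $3$ preserves every
line, and hence is the scalar $1$ or $-1$. So $\det M\equiv1\pmod 3$. As
$\det M=\pm1$, we get $\det M=1$.
\end{proof}

Choose a very ample divisor $A$ on $X$ with $K\cdot A\le A^2$; a large multiple
of any ample divisor will do. For $m\ge5$ let $f:X\to\CP^2$ be a generic
projection given by $L=mA$, with epimorphism $\varphi$ and branch curve $C$.
Set
\[
C_{m,1}=C,\qquad C_{m,2}=\conj(C),
\]
where $\conj$ is the complex conjugation of $\CP^2$. These curves are
irreducible and cuspidal. By \eqref{deg}, their degree tends to infinity with
$m$, and Lemma 1 applies to them.

Let $\omega\in H^2(X;\Z)$ be the pull-back of the orientation class of
$\C/\Gamma$. It is the product of the two elements of a basis of $H^1(X;\Z)$.
For a generic line $\ell$, the curve $\Sigma=f^{-1}(\ell)$ is smooth and
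connected. Since $L$ is ample and $\omega$ is dual to a fibre of $\alpha$,
\begin{equation}\label{pos}
\langle\omega,[\Sigma]\rangle=\langle\omega\cup[L],[X]\rangle>0.
\end{equation}

Suppose that $C_{m,1}$ and $C_{m,2}$ are isotopic. The second is the branch
curve of the generic covering $\conj\circ f:\overline X\to\CP^2$, which pulls
the class of a line back to $-[L]$. By \eqref{lift}, there is a homeomorphism
$h$ of $X$ with $h^*[L]=-[L]$. It fixes $[L]^2\ne0$, so it acts trivially on
$H^4(X;\Z)$. But $h^*\omega=\omega$ by Lemma 2, so $h^*$ reverses
$\omega\cup[L]$. This contradicts \eqref{pos}.

Suppose, finally, that the two curves have the same braid factorization type.
Apply $(*)$ to the lines $\ell$ and $\conj(\ell)$, and compose with $\conj$. We
obtain an orientation-reversing homeomorphism $g$ of $(\ell,\ell\cap C)$ which
preserves the kernel $W$ of $\pi_1(\ell\setminus C)\to\pi(C)$, and for which
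$\varphi\circ g_*$ is generic. By Lemma 1, $g$ lifts to an
orientation-reversing homeomorphism $\tilde g$ of $\Sigma$ preserving the
finite set $Q=f^{-1}(\ell\cap C)$.

The groups $\pi_1(\Sigma\setminus Q)$ and $\pi_1(X\setminus f^{-1}(C))$ are the
stabilizers of a sheet in $\pi_1(\ell\setminus C)$ and in $\pi(C)$. So the
second is the quotient of the first by $W$. Every irreducible component of
$f^{-1}(C)$ meets $\Sigma$, and does so transversally. Hence $\pi_1(X)$ is the
quotient of $\pi_1(\Sigma\setminus Q)$ by the normal subgroup generated by $W$
and the small loops about the points of $Q$. This subgroup is preserved by
$\tilde g_*$, which therefore descends to an automorphism of $\pi_1(X)$. By
Lemma 2, $\tilde g^*$ transforms the restrictions to $\Sigma$ of a basis of
$H^1(X;\Z)$ by a matrix of determinant $1$. So it fixes their product
$\omega|_\Sigma$, which is non-zero by \eqref{pos}. This is impossible, since
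$\tilde g$ reverses orientation. Theorem 1 is proved. \qed

\begin{thebibliography}{KK3}

\bibitem[B]{B} E. Bombieri, \emph{Canonical models of surfaces of general
type}, Publ. Math. IH\'ES \textbf{42} (1973), 171--219.

\bibitem[C]{C} F. Catanese, \emph{Moduli spaces of surfaces and real
structures}, Ann. of Math. \textbf{158} (2003), 577--592.

\bibitem[CF]{CF} C. Ciliberto and F. Flamini, \emph{On the branch curve of a
general projection of a surface to a plane}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 3457--3471; arXiv:0811.0467.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Smooth Four-Manifolds and
Complex Surfaces}, Springer, 1994.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Komplexe R\"aume}, Math. Ann.
\textbf{136} (1958), 245--318.

\bibitem[vK]{vK} E. R. van Kampen, \emph{On the fundamental group of an
algebraic curve}, Amer. J. Math. \textbf{55} (1933), 255--260.

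\bibitem[KK1]{KK1} V. Kharlamov and Vik. S. Kulikov, \emph{Diffeomorphisms,
isotopies and braid monodromy factorizations of plane cuspidal curves},
arXiv:math/0104021.

\bibitem[KK2]{KK2} V. Kharlamov and Vik. S. Kulikov, \emph{On real structures
on rigid surfaces}, Izv. Math. \textbf{66} (2002), 133--150.

\bibitem[KK3]{KK3} V. Kharlamov and Vik. S. Kulikov, \emph{Deformation
inequivalent complex conjugated complex structures and applications},
arXiv:math/0111126.

\bibitem[K]{K} Vik. S. Kulikov, \emph{On Chisini's conjecture}, Izv. Math.
\textbf{63} (1999), 1139--1170; arXiv:math/9803144.

\bibitem[KT]{KT} Vik. S. Kulikov and M. Teicher, \emph{Braid monodromy
factorizations and diffeomorphism types}, Izv. Math. \textbf{64} (2000),
311--341; arXiv:math/9905129.

\bibitem[M]{M} B. Moishezon, \emph{Stable branch curves and braid monodromies},
Lecture Notes in Math. \textbf{862}, Springer, 1981, 107--192.

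\bibitem[RS]{RS} P. Ren and E. Shustin, \emph{Anti-Zariski pairs},
arXiv:2606.20268.

\end{thebibliography}

\end{document}
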